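\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of Theorem \ref{#1}:}}{\qed\par}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gn}{\operatorname{GL}_n(q)}
\newcommand{\Fl}{\operatorname{Fl}_n(q)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Laplacian eigenvalues of the building of \boldmath{$\operatorname{GL}_n(q)$}}\\

{\small
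\begin{quote}
\noindent{\em Abstract.}
We settle Papikian's conjecture on Garland's Laplacian for the complex of flags in $\Fq^n$.
The conjecture predicts that the number of distinct eigenvalues is independent of $q$, and that the eigenvalues
tend to integers as $q$ grows. We prove the second prediction in every degree, and we compute the next term of each eigenvalue
from a graph on standard Young tableaux. The first prediction holds once finitely many $q$ are discarded,
but it is false as stated: every prime power is an exception for infinitely many $n$.
\end{quote}}

\section{Introduction}
Let $n\geq 3$ and let $q$ be a prime power. The {\bf building} $\Fl$ of $\Gn$ is the simplicial complex of dimension $n-2$
whose simplices are the chains of nonzero proper subspaces of $\Fq^n$. Its space $C^k$ of complex $k$-cochains
has the inner product $\langle f,g\rangle = \sum_\sigma w(\sigma)f(\sigma)\overline{g(\sigma)}$,
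where $w(\sigma)$ counts the complete flags containing $\sigma$. For $0\leq k\leq n-3$, {\bf Garland's Laplacian} is the operator
$$\Delta_{n,k}(q) := d^*d : C^k\to C^k,$$
where $d$ is the coboundary map. Garland \cite{Gar73} proved that its nonzero eigenvalues are at least $n-k-2-o(1)$ as $q\to\infty$.
This estimate drives his vanishing theorem for the cohomology of lattices in $p$-adic groups, and his method is now a basic tool in
the theory of high-dimensional expanders \cite{Opp18}.

Much less is known about the rest of the spectrum. Papikian studied the extreme eigenvalues \cite{Pap08}
and, after computing small cases, proposed the following \cite{Pap16}. We use the formulation in \cite[Conjecture 1.4]{Lew}.

\begin{conjecture}\label{papikian}
Fix $n\geq 3$ and $0\leq k\leq n-3$.
\begin{enumerate}
\item The number $N_{n,k}(q)$ of distinct eigenvalues of $\Delta_{n,k}(q)$ is the same for all prime powers $q$.
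\item Given $\epsilon>0$, if $q$ is large enough, then each nonzero eigenvalue of $\Delta_{n,k}(q)$ lies within $\epsilon$ of one of
the integers $n-k-2,\ldots,n-1$.
\end{enumerate}
\end{conjecture}

The best result that we know of is due to Lew, who found the asymptotics of all the eigenvalues in degree zero
and deduced the following \cite[Theorem 1.5 and Corollary 1.6]{Lew}. Lavi \cite{Lav} has since simplified Lew's matrices and extended them
to finite chain rings, again in degree zero.

\begin{theorem}\label{lew}
Conjecture \ref{papikian}(2) holds for $k=0$. Moreover, $N_{n,0}(q) = \lfloor n^2/4\rfloor+2$ whenever $q$ is large enough in terms of $n$.
\end{theorem}

In this note we prove the second half of Conjecture \ref{papikian} in all degrees and disprove the first half.
For a partition $\la$ of $n$, write $V[\la]$ for the irreducible representation of $S_n$ and $V(q)[\la]$ for the
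irreducible unipotent representation of $\Gn$ that it labels. Every irreducible constituent of $C^k$ is of the form $V(q)[\la]$,
so $\Delta_{n,k}(q)$ is determined by the operators $\Delta^\la_{n,k}(q)$ that it induces on the multiplicity spaces
$\operatorname{Hom}_{\Gn}(V(q)[\la],C^k)$.

A {\bf descent} of a standard Young tableau $T$ is a number $i$ such that $i+1$ lies in a lower row than $i$.
Define the {\bf tableau graph} $\Gamma_s[\la]$ to have as vertices the standard tableaux of shape $\la$ with exactly $s$ descents,
two of them being adjacent if they differ by exchanging two consecutive numbers. By the eigenvalues of a graph we mean those of its adjacency matrix.
Our first theorem gives the first two terms of every eigenvalue of Garland's Laplacian.

\begin{theorem}\label{limits}
Fix $n\geq 3$ and $0\leq k\leq n-3$, and let $q\to\infty$.
\begin{itemize}
\item The nonzero eigenvalues of $\Delta^\la_{n,k}(q)$, listed with multiplicity, are
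$$n-1-s-\theta\, q^{-1/2}+O(q^{-1}),$$
where $0\leq s\leq k+1$, $\theta$ runs over the eigenvalues of $\Gamma_s[\la]$ with multiplicity, and each pair $(s,\theta)$ is used
$\binom{n-2-s}{k+1-s}$ times. In particular, Conjecture \ref{papikian}(2) is true.
\item The smallest nonzero eigenvalue of $\Delta_{n,k}(q)$ is
$$n-k-2-2q^{-1/2}\sum_{a=1}^{k+1}\cos\frac{\pi a}{n}+O(q^{-1}).$$
\end{itemize}
\end{theorem}

The sum of cosines is positive, so the second statement identifies the exact order of the error in Garland's estimate.
Our second theorem concerns the number of eigenvalues.

\begin{theorem}\label{count}
Let $n\geq 3$ and $0\leq k\leq n-3$.
\begin{itemize}
\item There is an integer $N_{n,k}$ such that $N_{n,k}(q)\leq N_{n,k}$ for every prime power $q$, with equality for all but finitely many $q$.
\item If $n$ is odd, then $N_{n,0}(q) = \lfloor n^2/4\rfloor+2$ for every prime power $q$.
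\item We have $N_{12,9}(2)<N_{12,9}$. Furthermore, for every prime power $q$ there is an integer $m$ such that
$N_{n,n-3}(q)<N_{n,n-3}$ whenever $m$ divides $n$. In particular, Conjecture \ref{papikian}(1) is false.
\end{itemize}
\end{theorem}

\begin{remark}
By taking a common multiple, we see that any finite set of prime powers is exceptional for some $n$. Thus Conjecture \ref{papikian}(1)
cannot be repaired by a lower bound on $q$ that is independent of $n$. All of our counterexamples have $k=n-3$.
We do not determine the value of $N_{n,k}$, or the finite set of exceptions, for general $n$ and $k$.
\end{remark}

\begin{remark}
The representation $\bigoplus_\la V[\la]^{\oplus|\Gamma_s[\la]|}$, where $|\Gamma|$ is the number of vertices of $\Gamma$,
is known as a Foulkes representation of $S_n$ \cite{Fou80}. Theorem \ref{limits} shows that, for large $q$, the eigenspaces of $\Delta_{n,k}(q)$
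with eigenvalue near $n-1-s$ add up to $\binom{n-2-s}{k+1-s}$ copies of its unipotent $q$-analogue.
In particular, each of the integers in Conjecture \ref{papikian}(2) really is a limit of eigenvalues.
\end{remark}

\begin{remark}
Clustering of eigenvalues has been established in related settings, for example for unsigned random walks on local spectral expanders \cite{KO20}
and for Laplacians of two-dimensional Ramanujan complexes \cite{GP19}. The principle that averaging operators on a thick building or a good expander
nearly commute appears in \cite{DJ02} and \cite{GLL22}, and the leading term in Theorem \ref{limits} is in the same spirit.
For the second term and for Theorem \ref{count}, we need the exact dependence of these operators on $q$.
\end{remark}

The idea of the proof comes from Proudfoot's work on $q$-niform matroids \cite{Pro19}, where the Comparison Theorem
is used to match a calculation involving Harish-Chandra induction for $\Gn$ with a calculation for $S_n$.
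The spaces $C^k$ are sums of Harish-Chandra inductions of trivial representations, so their multiplicity spaces have the same
dimensions as those for the Coxeter complex of $S_n$. Eigenvalues, unlike multiplicities, do change with $q$.
We therefore keep the deformation that underlies the Comparison Theorem and follow it to $q=\infty$, where the multiplicities are still the same
(Theorem \ref{comparison}). This makes the eigenvalues analytic functions of $q^{-1/2}$ (Proposition \ref{branches}).
Theorem \ref{limits} computes the values and derivatives of these functions at zero, and Theorem \ref{count} is about the points where they cross.

\section{Hecke modules and the Comparison Theorem}
Set $r:=n-1$ and $[r]:=\{1,\ldots,r\}$. Let $\cF$ be the set of complete flags in $\Fq^n$, and let $\C[\cF]$ be the space of functions on $\cF$
with its standard inner product. For $i\in[r]$, let $e_i$ be the orthogonal projection on $\C[\cF]$ that averages a function over the $q+1$ choices for the
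$i$-dimensional member of a flag, keeping the other members fixed.

We now describe the matrices by which the $e_i$ act on multiplicity spaces. For a standard tableau $T$, let $c_T(i)$ be the {\bf content} of the box containing $i$,
that is, its column number minus its row number. The set of descents of $T$ is
$$D(T) = \{i\in[r]\mid c_T(i)>c_T(i+1)\}.$$
Let $T^i$ be the result of exchanging $i$ and $i+1$ in $T$. It is standard unless $c_T(i+1)-c_T(i)=\pm1$.
Let $M=M[\la]$ be the vector space with an orthonormal basis $\{v_T\}$ indexed by the standard tableaux of shape $\la$, and put $v_T:=0$ if $T$ is not standard.
For an integer $h\geq 1$ and a real number $-1<t<1$, put
$$a_h := \frac{1-t^{2h+2}}{(1+t^2)(1-t^{2h})},\qquad
a_{-h} := \frac{t^2(1-t^{2h-2})}{(1+t^2)(1-t^{2h})},\qquad
b_{\pm h} := \frac{t\sqrt{(1-t^{2h+2})(1-t^{2h-2})}}{(1+t^2)(1-t^{2h})}.$$
Thus $a_1=1$ and $a_{-1}=b_{\pm1}=0$. Define an operator $e_i(t)$ on $M$ by
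\begin{equation}\label{orthogonal form}
e_i(t)\,v_T := a_h v_T + b_h v_{T^i},\qquad\text{where } h = c_T(i+1)-c_T(i).
\end{equation}
It is an orthogonal projection, because $a_h+a_{-h}=1$ and $b_h^2=a_ha_{-h}$. It is real analytic in $t$, and
\begin{equation}\label{at zero}
e_i(0)\,v_T = \begin{cases} v_T & \text{if } i\notin D(T)\\ 0 & \text{if } i\in D(T),\end{cases}
\qquad\qquad e_i'(0)\,v_T = v_{T^i}.
\end{equation}
For $J\subset[r]$, let $M_J(t)\subset M$ be the space of vectors fixed by $e_i(t)$ for every $i\notin J$,
and let $P_J(t)$ be the orthogonal projection onto $M_J(t)$.

\begin{theorem}\label{comparison}
With the notation above, the following statements hold.
\begin{enumerate}
\item For every prime power $q$, there is a unitary $\Gn$-equivariant isomorphism
$$\C[\cF]\cong\bigoplus_\la V(q)[\la]\otimes M[\la]$$
under which $e_i$ acts on each summand as $1\otimes e_i(q^{-1/2})$.
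\item For all $-1<t<1$, the dimension of $M_J(t)$ is the number of standard tableaux $T$ of shape $\la$ with $D(T)\subset J$.
\item The projection $P_J(t)$ is a real analytic function of $t\in(-1,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<t<1$, the operators $g_i := (1+t^{-2})e_i(t)-1$ make $M[\la]$ into the irreducible module labeled by $\la$ for the Hecke algebra of $S_n$
with parameter $t^{-2}$ \cite{Hoe74}, \cite[Section 2]{Wen88}. They extend continuously to $t=1$, where they give Young's orthogonal form of $V[\la]$.
The operators $(q+1)e_i-1$ identify the Hecke algebra with parameter $q$ with the commutant of $\Gn$ on $\C[\cF]$ \cite{Iwa64}.
This gives the isomorphism in Statement 1. It can be made unitary because, by Schur's lemma, an irreducible module has only one inner product up to scale for which
the $e_i$ are self-adjoint.

Let $W\subset S_n$ be the Young subgroup generated by the transpositions $(i,i+1)$ with $i\notin J$. For $0<t\leq 1$, the space $M_J(t)$ is the image of the idempotent
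$$\sum_{w\in W} g_w\Big/\sum_{w\in W}t^{-2\ell(w)},$$
where $g_w$ is the product of the $g_i$ along a reduced word for $w$. The rank of a continuous family of idempotents is constant, so
$\dim M_J(t)=\dim V[\la]^W$. By Young's rule this is a Kostka number, and standardization shows that it counts the standard tableaux with descents in $J$.
At $t=0$ we get the same number from Equation \eqref{at zero}. Finally, the diagonal matrix that multiplies $v_T$ by the sign of the row reading word of $T$
conjugates each $e_i(t)$ to $e_i(-t)$. This proves Statement 2.

The space $M_J(t)$ is the kernel of the analytic family of self-adjoint operators $\sum_{i\notin J}(1-e_i(t))$.
Its dimension is constant, so $P_J(t)$ is given locally in $t$ by integrating the resolvent around a fixed small circle centered at zero. This proves Statement 3.
\end{proof}

\begin{remark}
For $t=q^{-1/2}$, Statement 2 says that $V(q)[\la]$ occurs in the functions on a partial flag variety as often as $V[\la]$ occurs in $\C[S_n/W]$.
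This is a case of the Comparison Theorem \cite{Cur75,HL83}, in the form of \cite[Theorem 2.1(4)]{Pro19}.
The fact that such deformations become purely combinatorial at $t=0$ is familiar from the theory of crystals \cite{DJM90}.
\end{remark}

\section{Cochain complexes}
Let $\Lambda$ be the exterior algebra on $x_1,\ldots,x_r$. For $J\subset[r]$, let $x_J$ be the product of the $x_j$ with $j\in J$ in increasing order,
and declare these monomials to be orthonormal. For a fixed partition $\la$ and $0\leq p\leq r$, put
$$K^p(t) := \bigoplus_{|J|=p}M_J(t)\otimes x_J\;\subset\; M\otimes\Lambda.$$
Since $M_J(t)$ increases with $J$, left multiplication by $x_1+\cdots+x_r$ defines a differential $d(t):K^p(t)\to K^{p+1}(t)$.

\begin{proposition}\label{branches}
For $t=q^{-1/2}$, the operator $d(t)^*d(t)$ on $K^{k+1}(t)$ is conjugate to $\Delta_{n,k}^\la(q)$.
Moreover, for each $p$, there is a list of real analytic functions on $(-1,1)$ whose values at every $t$ are the eigenvalues of $d(t)^*d(t)$ on $K^p(t)$,
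with multiplicity.
\end{proposition}

\begin{proof}
Orient each simplex of $\Fl$ by increasing dimension, and call the set of dimensions that occur its type. A $k$-cochain is then a collection of functions $f_J$
on the simplices of type $J$, one for each $J\subset[r]$ of size $k+1$. Pulling back to $\cF$ identifies the functions on simplices of type $J$ with the elements of $\C[\cF]$ fixed by
$e_i$ for all $i\notin J$, and the weights $w(\sigma)$ make this an isometry. If we write a cochain as $\sum_J f_J\otimes x_J$,
the coboundary map becomes left multiplication by $x_1+\cdots+x_r$. The first statement now follows from Theorem \ref{comparison}(1).

Extend $d(t)$ by zero on the orthogonal complement of $K^p(t)$ in $M\otimes\Lambda^p$. By Theorem \ref{comparison}(3), this makes
$d(t)^*d(t)$ an analytic family of self-adjoint operators on a fixed space. Rellich's theorem \cite[Section II.6.1]{Kat76} says that the eigenvalues of
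such a family on an interval can be listed by analytic functions. The extension has added a constant number of zero eigenvalues. Since a nonzero analytic function has isolated zeros,
at least that many of the functions vanish identically, and we discard that many.
\end{proof}

We call the functions in Proposition \ref{branches} {\bf branches}. Let $B_{n,k}$ be the finite set of distinct functions that occur as branches for $p=k+1$
and some partition of $n$. Then, for every prime power $q$,
\begin{equation}\label{spectrum}
\text{the set of eigenvalues of $\Delta_{n,k}(q)$ is }\big\{E(q^{-1/2})\mid E\in B_{n,k}\big\}.
\end{equation}

\begin{example}\label{hooks}
Let $k=n-3$, $\la=[n-s,1^s]$, and $0<t<1$. The nonzero eigenvalues of $d^*d$ on $K^{r-1}(t)$ are those of $dd^*$ on $K^r(t)\cong M$, and there we have
$$dd^* = \sum_{i=1}^r P_{[r]\smallsetminus\{i\}}(t) = \sum_{i=1}^r e_i(t) = r-\sum_{i=1}^r f_i,\qquad\text{where } f_i:=1-e_i(t).$$
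We diagonalize this operator by the free fermion method \cite{LSM61}, using the known fact that hook modules are exterior powers \cite{CIK71}.

Suppose first that $s=1$. For $2\leq j\leq n$, let $u_j$ be the basis vector whose tableau has $j$ in the second row, and put $u_1:=0$. By Equation \eqref{orthogonal form},
$f_i$ is the projection onto the unit vector $\alpha_i := \sqrt{a_i}\,u_{i+1}-\sqrt{a_{-i}}\,u_i$. We have
$$\langle\alpha_i,\alpha_{i+1}\rangle = -\sqrt{a_i\,a_{-i-1}} = -\frac{t}{1+t^2},$$
and $\langle\alpha_i,\alpha_j\rangle=0$ if $|i-j|\geq 2$. Since $\dim M=r$, the operator $\sum f_i$ has the same eigenvalues as the Gram matrix of $\alpha_1,\ldots,\alpha_r$.
A path with $r$ vertices has eigenvalues $2\cos(\pi a/n)$ for $a\in[r]$, so those of $\sum f_i$ are the positive numbers
$$\mu_a := 1-\frac{2t}{1+t^2}\cos\frac{\pi a}{n},\qquad a\in[r].$$

For general $s$, identify $M[n-s,1^s]$ with $\bigwedge^s M[n-1,1]$ by sending $v_T$ to the product, in increasing order, of the $u_j$ for which $j$ lies below the first row of $T$.
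If neither $i$ nor $i+1$ lies below the first row, then $f_iv_T=0$. If they both lie in the first column, then $f_iv_T=v_T$. In the remaining case their contents differ by $\pm i$, so $f_i$ acts
on $v_T$ and $v_{T^i}$ by the same $2\times 2$ matrix as for $s=1$. That matrix has trace 1, so in all three cases $f_i$ agrees with the derivation induced by its action on $M[n-1,1]$.
The eigenvalues of $dd^*$ are therefore
\begin{equation}\label{hook branches}
E_S(t) := r-\sum_{a\in S}\mu_a = r-|S|+\frac{t}{1+t^2}\sum_{a\in S}2\cos\frac{\pi a}{n},
\end{equation}
where $S$ runs over the subsets of $[r]$ of size $s$. If $S\neq[r]$, then $E_S(t)=\sum_{a\notin S}\mu_a>0$. In that case the analytic function $E_S$ agrees with one of
finitely many branches at each point of $(0,1)$, and so it is one of them. We conclude that $E_S\in B_{n,n-3}$ for every proper subset $S$ of $[r]$.
\end{example}

\begin{example}\label{degree zero}
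Let $k=0$ and $t=q^{-1/2}$. The matrices that arise in this case are equivalent to those of \cite[Theorem 1.7]{Lew} and \cite{Lav}; we derive them in the form that we need.
For $m_a\in M_{\{a\}}(t)$, we have
$$\Big\|d\sum_a m_a\otimes x_a\Big\|^2 = \sum_{a<b}\|m_a-m_b\|^2 = r\sum_a\|m_a\|^2-\Big\|\sum_a m_a\Big\|^2.$$
For $\la=[n]$, this gives the eigenvalues $0$ and $r$. For any other $\la$, Theorem \ref{comparison}(2) shows that $M_{\{a\}}(t)$ is zero unless $\la=[n-j,j]$ and $j\leq a\leq n-j$,
in which case it is spanned by a real unit vector $w_a$. Hence $\Delta_{n,0}^{[n-j,j]}(q)$ has matrix $r-G_j$, where $G_j$ is the Gram matrix of $w_j,\ldots,w_{n-j}$.

If $a<b<c$, then the members of dimensions $a$ and $c$ in a random complete flag are independent given the member of dimension $b$. Thus
$P_{\{a\}}P_{\{c\}}=P_{\{a\}}P_{\{b\}}P_{\{c\}}$, and so
\begin{equation}\label{markov}
\langle w_a,w_c\rangle = \rho_a\rho_{a+1}\cdots\rho_{c-1},\qquad\text{where }\rho_a:=\langle w_a,w_{a+1}\rangle.
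\end{equation}
To find $\rho_a$, write $[m]_q:=(q^m-1)/(q-1)$, and let $U$ be the operator on functions on subspaces that sums over the hyperplanes of a subspace.
On functions on $a$-dimensional subspaces, we have $U^*U-UU^*=[n-a]_q-[a]_q$. The representation $V(q)[n-j,j]$ occurs once in each dimension from $j$ to $n-j$ and not in dimension $j-1$,
so $U^*U$ acts on its copy in dimension $a$ by
$$\sum_{b=j}^a\big([n-b]_q-[b]_q\big) = q^j\,[a+1-j]_q\,[n-a-j]_q.$$
Dividing $U^*U$ by $[a+1]_q[n-a]_q$ gives $P_{\{a\}}P_{\{a+1\}}P_{\{a\}}$. Therefore
\begin{equation}\label{rho}
\rho_a^2 = q^j\,\frac{[a+1-j]_q\,[n-a-j]_q}{[a+1]_q\,[n-a]_q}\qquad\text{for } j\leq a<n-j,
\end{equation}
and this number lies strictly between 0 and 1.
By Equation \eqref{markov}, the vector $w_j$ and the vectors $(w_{a+1}-\rho_aw_a)/\sqrt{1-\rho_a^2}$ are orthonormal. It follows that $G_j$ is positive definite and that $G_j^{-1}$ is tridiagonal with
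nonzero entries next to the diagonal. In particular, the eigenvalues of $G_j$ are simple.
\end{example}

\section{Tableau graphs}
In this section we expand the complex $K^\bullet(t)$ to first order at $t=0$. We begin by recording how descent sets change along the edges of a tableau graph.

\begin{lemma}\label{descents}
Suppose that $T$ and $T^j$ are standard and that $j\notin D(T)$. Then $D(T^j)$ is obtained from $D(T)$ by adding $j$ and removing a subset of $\{j-1,j+1\}$.
In particular, if $T$ and $T^j$ have the same number of descents, then $D(T^j)$ is obtained by replacing one element $i=j\pm1$ of $D(T)$ with $j$.
\end{lemma}

\begin{proof}
The exchange raises the content of $j$ and lowers that of $j+1$. It creates a descent at $j$, can only destroy descents at $j\pm1$, and has no effect elsewhere.
\end{proof}

\begin{lemma}\label{radius}
Let $0\leq s\leq r$. Every eigenvalue of $\Gamma_s[\la]$ is at most $\sum_{a=1}^s2\cos(\pi a/n)$, and this value is attained when $\la=[n-s,1^s]$.
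\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on the $s$-element subsets of $[r]$ in which an edge moves one element by $\pm1$. Its adjacency operator is the derivation of $\bigwedge^s\C^r$
induced by the adjacency operator of a path, so its largest eigenvalue is the stated sum. By Lemma \ref{descents}, the map $T\mapsto D(T)$ is a graph homomorphism from $\Gamma_s[\la]$ to $\Gamma$.
It is an isomorphism for $\la=[n-s,1^s]$, since the entries below the first row are then the numbers $i+1$ with $i\in D(T)$.

We claim that the homomorphism is injective on the neighbors of each vertex $T$. A neighbor whose descent set differs from $D(T)$ in positions $i$ and $i+1$ must be $T^i$ or $T^{i+1}$.
Let $x,y,z$ be the contents of $i,i+1,i+2$ in $T$. If $x>y<z$, then $T^i$ has the required descent set only if $x>z$, and $T^{i+1}$ has it only if $x<z$.
The case $x<y>z$ is the same with the inequalities reversed. This proves the claim. Thus there are at most as many walks of any given length starting at $T$ as starting at $D(T)$,
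and the spectral radius of $\Gamma_s[\la]$ is at most that of $\Gamma$.
\end{proof}

Let $\Lambda_T\subset\Lambda$ be the span of the monomials $x_J$ with $J\supset D(T)$. By Equation \eqref{at zero}, we have
$$K^\bullet(0) = \bigoplus_T v_T\otimes\Lambda_T.$$

\begin{lemma}\label{expansion}
For $t$ near $0$, there are graded isometries $K^\bullet(0)\cong K^\bullet(t)$, analytic in $t$, under which $d(t)=d_0+td_1+O(t^2)$, where
$$d_0(v_T\otimes\omega) = \sum_{j\notin D(T)}v_T\otimes x_j\omega\qquad\text{and}\qquad d_1(v_T\otimes\omega) = \sum_{j\notin D(T)}v_{T^j}\otimes x_j\omega.$$
\end{lemma}

\begin{proof}
Differentiating $P_J(t)^2=P_J(t)$ gives $P_J(0)P_J'(0)P_J(0)=0$. Hence the vectors $P_J(t)v_T$ with $D(T)\subset J$ have Gram matrix $I+O(t^2)$.
By Theorem \ref{comparison}(2), they form a basis of $M_J(t)$ for small $t$. Multiplying by the inverse square root of the Gram matrix makes this basis orthonormal and changes it by $O(t^2)$.
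These orthonormal bases define the isometries.

Let $j\notin J$, $D(T)\subset J$, and $D(T')\subset J\cup\{j\}$. Up to $O(t^2)$, the corresponding matrix entry of the inclusion of $M_J(t)$ into $M_{J\cup\{j\}}(t)$ is
$$\big\langle P_J(t)v_T,\,P_{J\cup\{j\}}(t)v_{T'}\big\rangle = \big\langle P_J(t)v_T,\,v_{T'}\big\rangle
= \langle v_T,v_{T'}\rangle+t\,\big\langle P_J'(0)v_T,\,v_{T'}\big\rangle+O(t^2).$$
It remains to show that the coefficient of $t$ is $\langle v_{T^j},v_{T'}\rangle$. If $j\notin D(T')$, then both numbers vanish, the first because $P_J(0)P_J'(0)P_J(0)=0$ and the second by Lemma \ref{descents}.
If $j\in D(T')$, we differentiate the identity $(1-e_j(t))P_J(t)v_T=0$ to obtain
$$(1-e_j(0))\,P_J'(0)v_T = e_j'(0)v_T = v_{T^j},$$
and we pair this with $v_{T'}$, which is fixed by $1-e_j(0)$.
\end{proof}

\begin{proposition}\label{full}
The eigenvalues of $L(t):=d(t)^*d(t)+d(t)d(t)^*$ on $K^p(t)$ are
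$$r-s-\theta t+O(t^2),$$
where $0\leq s\leq p$, $\theta$ runs over the eigenvalues of $\Gamma_s[\la]$ with multiplicity, and each pair $(s,\theta)$ is used $\binom{r-s}{p-s}$ times.
\end{proposition}

\begin{proof}
Use Lemma \ref{expansion} to write $L(t)=L_0+tL_1+O(t^2)$. Let $\partial_a$ be the adjoint of left multiplication by $x_a$ on $\Lambda$, so that $\partial_ax_b+x_b\partial_a=\delta_{ab}$.
On the summand $v_T\otimes\Lambda_T$ we have $d_0^*=\sum_{a\notin D(T)}\partial_a$, and therefore $L_0$ acts there as the scalar $r-|D(T)|$.
By first order perturbation theory \cite[Sections II.2.3 and II.6.1]{Kat76}, the eigenvalues of $L(t)$ that tend to $r-s$ are $r-s+\nu t+O(t^2)$, where $\nu$ runs over the eigenvalues of the compression of $L_1$ to the eigenspace
$$\bigoplus_{|D(T)|=s}v_T\otimes\Lambda_T.$$

The operator $L_1$ is the sum of $d_0^*d_1+d_1d_0^*$ and its adjoint, so the only nonzero blocks of the compression are those given by edges of $\Gamma_s[\la]$.
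Write such an edge as $\{T,T^j\}$ with $j\notin D(T)$, and let $i=j\pm1$ be as in Lemma \ref{descents}. The block from $\Lambda_T$ to $\Lambda_{T^j}$ comes only from $d_0^*d_1+d_1d_0^*$, and it is equal to
$$\Big(\sum_{a\notin D(T^j)}\partial_a\Big)x_j+x_j\Big(\sum_{a\notin D(T)}\partial_a\Big) = \partial_ix_j+x_j\partial_j.$$
Every monomial $x_J$ in $\Lambda_T$ has $i\in J$. The block sends it to $x_J$ if $j\in J$, and to $-x_j\partial_ix_J$ if $j\notin J$.
In both cases the result is $-\tau(x_J)$, where $\tau$ is the algebra automorphism of $\Lambda$ that exchanges $x_i$ and $x_j$.

For each vertex $T$ of $\Gamma_s[\la]$, identify $\bigwedge^\bullet\C^{r-s}$ isometrically with $\Lambda_T$ by sending the generators to the $x_a$ with $a\notin D(T)$, in increasing order, and then multiplying on the left by $x_{D(T)}$.
Because $i$ and $j$ are consecutive, exchanging them gives order preserving bijections from $D(T)$ to $D(T^j)$ and between the complements of these sets.
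So $\tau:\Lambda_T\to\Lambda_{T^j}$ becomes the identity map. The block in the opposite direction is the adjoint of this one. In degree $p$, the compression is therefore $-A\otimes 1$, where $A$ is the adjacency matrix of $\Gamma_s[\la]$
and $1$ is the identity of $\bigwedge^{p-s}\C^{r-s}$.
\end{proof}

\begin{proofof}{limits}
For $0\leq p\leq r-1$, let $Z_p$ be the multiset of pairs $(E(0),E'(0))$, where $E$ runs over the branches on $K^p$ that are not identically zero, and let $Z_{-1}$ be empty.
Let $\Theta_s$ be the multiset of pairs $(r-s,-\theta)$, where $\theta$ runs over the eigenvalues of $\Gamma_s[\la]$.
Since $d(t)^2=0$, the nonzero eigenvalues of $L(t)$ on $K^p(t)$ are those of $d(t)^*d(t)$ on $K^p(t)$ together with those on $K^{p-1}(t)$.
As $p\leq r-1$, all of the eigenvalues in Proposition \ref{full} are nonzero for small $t$, and we obtain
$$Z_p+Z_{p-1} = \sum_{s=0}^p\binom{r-s}{p-s}\Theta_s.$$
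By induction on $p$ and Pascal's rule, $Z_p=\sum_{s=0}^p\binom{r-1-s}{p-s}\Theta_s$. Setting $p=k+1$ and $t=q^{-1/2}$, we obtain the first part of the theorem from Proposition \ref{branches}.
For large $q$, the smallest nonzero eigenvalue has $s=k+1$ and has $\theta$ as large as possible among all $\la$. The second part thus follows from Lemma \ref{radius}.
\end{proofof}

\section{Crossings}
By Equation \eqref{spectrum}, the number $N_{n,k}(q)$ is less than $|B_{n,k}|$ exactly when two different branches cross at $t=q^{-1/2}$.
We will find crossings among the branches $E_S$ of Example \ref{hooks}. Note that $t/(1+t^2)=\sqrt q/(q+1)$ when $t=q^{-1/2}$.

\begin{example}\label{twelve}
Let $n=12$. We have $2\cos\frac{\pi}{12}+2\cos\frac{7\pi}{12}=\sqrt2$ and $2\cos\frac{3\pi}{12}=-2\cos\frac{9\pi}{12}=\sqrt2$. Hence
$$E_{\{1,3,7\}}(q^{-1/2}) = 8+\frac{2\sqrt{2q}}{q+1}\qquad\text{and}\qquad E_{\{9\}}(q^{-1/2}) = 10-\frac{\sqrt{2q}}{q+1}.$$
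These are eigenvalues of $\Delta_{12,9}(q)$ on copies of $V(q)[9,1^3]$ and $V(q)[11,1]$, respectively. The two branches are different, but at $q=2$ both take the value $28/3$.
\end{example}

To do the same for other values of $q$, we need to write a multiple of $\sqrt q$ as a sum of distinct cosines.

\begin{lemma}\label{cosines}
For every prime power $q$, there are finite sets $Y,Y'\subset\Q\cap(0,1)$ such that
$$|Y|-|Y'|=2q,\qquad\sum_{y\in Y}2\cos\pi y = 2(q+1)\sqrt q,\qquad\text{and}\qquad\sum_{y\in Y'}2\cos\pi y = 0.$$
\end{lemma}

\begin{proof}
The square root of a prime is a sum of roots of unity, by the evaluation of quadratic Gauss sums and the identity $\sqrt2=2\cos(\pi/4)$. So the same is true of $(q+1)\sqrt q$. Taking real parts, we get
$$2(q+1)\sqrt q = \sum_i 2\cos\pi y_i$$
for a finite list of rational numbers $y_i\in[0,1]$, possibly with repetitions. After replacing each $0$ with two copies of $1/3$ and each $1$ with two copies of $2/3$, we may assume that no $y_i$ is an integer.

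To remove the repetitions, choose distinct odd primes $\ell_i$, none of which divides the denominator of any number in the list. The $\ell_i$-th roots of unity sum to zero, so
$$2\cos\pi y_i = \sum_{j=1}^{\ell_i-1}2\cos\pi y_{ij},\qquad\text{where } y_{ij}:=y_i+1+\frac{2j}{\ell_i}.$$
The denominator of $y_{ij}$ is divisible by $\ell_i$ and by none of the other chosen primes. Thus a congruence $y_{ij}\equiv\pm y_{i'j'}\pmod 2$ forces $i=i'$.
With the plus sign it also forces $j=j'$. With the minus sign it says that $y_i+(j+j')/\ell_i$ is an integer, which is impossible because $y_i$ is a non-integer with denominator prime to $\ell_i$.
The numbers $y_{ij}$ therefore have distinct representatives in $(0,1)$ modulo sign and translation by 2, and these form a set $Y$ with the required sum.

Adding a new pair $\{y,1-y\}$ to $Y$ does not change the sum, so we may assume that $|Y|\geq 2q$. Now let $Y'$ be any subset of $\Q\cap(0,1)$ of size $|Y|-2q$ that is stable under $y\mapsto1-y$
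(it contains $1/2$ if this size is odd).
\end{proof}

\begin{proofof}{count}
Put $N_{n,k}:=|B_{n,k}|$. Two different analytic functions on $(-1,1)$ agree at only finitely many points of the compact interval $[0,2^{-1/2}]$, so the first part follows from Equation \eqref{spectrum}.

For the second part, let $n$ be odd. By Example \ref{degree zero}, the eigenvalues of $\Delta_{n,0}(q)$ are $0$, $r$, and the numbers $r-\gamma$, where $\gamma$ is an eigenvalue of $G_j$ for some $1\leq j\leq(n-1)/2$.
The matrix $G_j$ has even size $n-2j+1$. Its eigenvalues are simple and positive and its trace is at most $r$, so $0<\gamma<r$.
Let $\operatorname{val}$ be a valuation on $\overline\Q\subset\C$ lying over the prime that divides $q$, normalized so that $\operatorname{val}(q)=1$. Equation \eqref{rho} gives $\operatorname{val}(\rho_a)=j/2$.
By Equation \eqref{markov}, the matrix $q^{-j/2}(G_j-I)$ has entries in the valuation ring, and its reduction is tridiagonal, with zeros on the diagonal and nonzero entries next to it.
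Such a matrix of even size is invertible. Hence the eigenvalues of $q^{-j/2}(G_j-I)$ are units, which means that $\operatorname{val}(\gamma-1)=j/2$ for every eigenvalue $\gamma$ of $G_j$.
The matrices $G_j$ thus have disjoint spectra, and
$$N_{n,0}(q) = 2+\sum_{j=1}^{(n-1)/2}(n-2j+1) = 2+\lfloor n^2/4\rfloor.$$

For the third part, Example \ref{twelve} shows that $N_{12,9}(2)<N_{12,9}$. Given any prime power $q$, take $Y$ and $Y'$ as in Lemma \ref{cosines}, and let $m$ be twice a common denominator of their elements.
If $m$ divides $n$, then $S:=nY$ and $S':=nY'$ consist of even integers and are therefore proper subsets of $[r]$. By Example \ref{hooks}, the functions $E_S$ and $E_{S'}$ belong to $B_{n,n-3}$.
Equation \eqref{hook branches} gives $E_S(0)-E_{S'}(0)=-2q$, so they are different, while
$$E_S(q^{-1/2})-E_{S'}(q^{-1/2}) = -2q+\frac{\sqrt q}{q+1}\cdot2(q+1)\sqrt q = 0.$$
Thus $N_{n,n-3}(q)<N_{n,n-3}$. By the first part, the value $N_{n,n-3}$ is attained at all large prime powers, so Conjecture \ref{papikian}(1) fails.
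\end{proofof}

\end{document}
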